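\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\diag}{diag}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\bQp{\breve{\Q}_p}
\newcommand\bZp{\breve{\Z}_p}
\newcommand\cA{\mathscr A}
\newcommand\cS{\mathscr S}
\newcommand\bS{\mathbb S}
\newcommand\vph{\varphi}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}
\title{A short proof that almost all Ekedahl-Oort strata of $p$-rank zero
meet the supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shimada and Muller showed that the number $N_g$ of Ekedahl-Oort strata of
$\cA_g$ containing a supersingular point is asymptotic to $2^{g-1}$.
We give a short proof, in which the counting is reduced to a single induction.
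\end{abstract}

\section{Introduction}
Fix a prime $p$.
We write $\cA_g$ for the moduli space of $g$-dimensional principally polarized
abelian varieties over $\overline{\F}_p$, and $\cS_g$ for its supersingular
locus.
Oort \cite{Oort01} labels the Ekedahl-Oort strata of $\cA_g$ by elementary
sequences, that is, by the partial sums
$$\vph(i)=\nu(1)+\cdots+\nu(i)$$
of the words $\nu\in\{0,1\}^g$.
Let $EO_\nu$ be the stratum attached to $\nu$, and put
$$N_g=\sharp\{\nu\in\{0,1\}^g\mid EO_\nu\cap\cS_g\neq\emptyset\}.$$
A stratum meeting $\cS_g$ has $p$-rank zero, which means that $\nu(1)=0$.
This gives $N_g\leq2^{g-1}$.
Shimada \cite{Shimada26} and, independently for odd $p$, Muller
\cite{Muller26} showed that this bound is asymptotically sharp.
Our purpose is to give a simpler proof of their theorem, for every $p$.

\begin{theo}[see Theorem \ref{asymptotic}]
As $g\to\infty$, we have $N_g\sim2^{g-1}$ and $N_{g+1}/N_g\to2$.
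\end{theo}

Both earlier proofs begin by converting the general non-emptiness criterion for
basic affine Deligne-Lusztig varieties \cite{GHN15,Schremmer24} into an exact
condition on $\nu$.
Shimada's condition involves a cone, which is obtained from a union of Weyl
chambers.
Shimada then encodes $\nu$ by a multiset of necklaces using a theorem of
Steinhardt \cite{Steinhardt10}, finds a long necklace of a special shape, and
bounds the number of such necklaces by Fibonacci numbers.
Muller's condition involves reachability in a graph on the cycles of a
permutation, and the count goes through a bijection with the compositions of
$g$.
It gives the finer result that $1-N_g/2^{g-1}$ has order exactly $1/g$.

We start from the same general criterion, of which we need only one
implication.
No cones, cycle decompositions or bijective encodings are used.
For a typical $\nu$ with $EO_\nu\cap\cS_g=\emptyset$, we find an index $n$ just
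above $\vph(g)$ such that $\nu$ takes the value $1$ along
$$n,\quad\vph(n),\quad\vph(\vph(n)),\quad\ldots$$
until this sequence drops to a small bound $t$ (Lemma \ref{descent}).
Once $\vph(n)$ is fixed, the proportion of words with $\nu(n)=1$ is
$\vph(n)/n$.
These proportions telescope, and their product is at most $t/n$
(Lemma \ref{telescope}).
The resulting error term is $O((\log g)^4/g)$, which is weaker than Muller's
only by the logarithmic factor.

Proposition \ref{stable set} is a variant of one direction of the criteria in
\cite{Shimada26,Muller26}, and we prove it directly.
Two devices in Lemma \ref{descent} are taken from \cite[Lemma 3.3]{Shimada26}:
discarding words with long runs, and examining the least index of the
obstruction.
The symmetry used in Lemma \ref{telescope} is familiar from the backwards
martingale proof of the ballot theorem (cf.\ \cite{Durrett19}).

\section{Preliminaries}
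\subsection{Notation}
Write $[n]=\{1,\ldots,n\}$, and $i^*=2g+1-i$ for $i\in[2g]$.
Put $\bZp=W(\overline{\F}_p)$ and $\bQp=\bZp[1/p]$, with Frobenius $\sigma$.
Let $G=\GSp_{2g}$ be defined by the standard antidiagonal symplectic form.
The Weyl group of its diagonal torus is
$$W_0=\{v\in\mathfrak S_{2g}\mid v(i^*)=v(i)^*\text{ for all }i\}.$$
Its set $\bS$ of simple reflections consists of
$s_i=(i\ \ i+1)(i^*\ \ (i+1)^*)$ for $1\leq i<g$ and $s_g=(g\ \ g+1)$.

The set $\Phi$ of roots consists of the characters
$\chi_{ij}\colon\diag(z_1,\ldots,z_{2g})\mapsto z_i/z_j$ with $i\neq j$, and
$\Phi_+=\{\chi_{ij}\mid i<j\}$.
We have $v\chi_{ij}=\chi_{v(i)v(j)}$ for $v\in W_0$, and the reflection in
$\chi_{ij}$ exchanges $i$ and $j$.
For $J\subseteq\bS$, we write $W_J=\langle J\rangle$, and $\Phi_J$ for the set
of roots whose reflections lie in $W_J$.
Let $U_\alpha$ be the root subgroup of $\alpha\in\Phi$.
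Let $I\subset G(\bZp)$ be the Iwahori subgroup of matrices which are lower
triangular modulo $p$.

Finally, put $\mu=(1^{(g)},0^{(g)})$ and
$p^\mu=\diag(p,\ldots,p,1,\ldots,1)$.
Elements of $W_0$ are lifted to $G(\Z_p)$ when necessary.
The element $\tau=p^\mu(1\ \ g+1)\cdots(g\ \ 2g)$ represents the basic
$\sigma$-conjugacy class for $\mu$.

\subsection{Affine Deligne-Lusztig Varieties}
For $w=p^\mu y$ with $y\in W_0$, consider the affine Deligne-Lusztig variety
$$X_w(\tau)=\{xI\in G(\bQp)/I\mid x^{-1}\tau\sigma(x)\in IwI\}.$$
We use the following part of the $P$-alcove criterion of G\"ortz, He and Nie
\cite[Theorem A]{GHN15}.
For the statement over an arbitrary local field, see \cite{Schremmer24}
(Proposition 5 in the arXiv version).

\begin{theo}
\label{alcove}
Let $w=p^\mu y$ with $y\in W_0$.
If $X_w(\tau)=\emptyset$, then there are $v\in W_0$ and $J\subsetneq\bS$ such
that $v^{-1}yv\in W_J$ and
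$$U_\beta(\bQp)\cap wIw^{-1}\subseteq I\qquad
\text{for all }\beta\in v(\Phi_+\setminus\Phi_J).$$
\end{theo}

We next recall the standard link with Ekedahl-Oort strata, in the conventions of
\cite[\S2.2]{Shimada26}.
Extend $\nu\in\{0,1\}^g$ to $[2g]$ by $\nu(i^*)=1-\nu(i)$, and extend the
partial sums $\vph$ accordingly, so that $\vph(2g)=g$.
The stratum $EO_\nu$ has the label $\tau w_\nu$, where $w_\nu\in W_0$ maps the
positions of the zeros of $\nu$ increasingly onto $[g]$, and those of the ones
increasingly onto $[2g]\setminus[g]$ (cf.\ \cite[\S2.4]{GY12}).
In other words, $\tau w_\nu=p^\mu y_\nu$ with
\begin{equation}
\label{shuffle}
y_\nu(i)=
\begin{cases}
\vph(i)&\text{if }\nu(i)=1,\\
g+i-\vph(i)&\text{if }\nu(i)=0.
\end{cases}
\end{equation}
Thus $y_\nu$ sends the position of the $r$-th one to $r$, and the position of
the $r$-th zero to $g+r$.
According to \cite[Lemma 7.6]{GHN19},
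\begin{equation}
\label{dictionary}
EO_\nu\cap\cS_g=\emptyset\quad\Longleftrightarrow\quad
X_{p^\mu y_\nu}(\tau)=\emptyset.
\end{equation}

\section{Proof of the Main Theorem}
\subsection{A Necessary Condition for Emptiness}

\begin{prop}
\label{stable set}
If $EO_\nu\cap\cS_g=\emptyset$, then there is a non-empty $y_\nu$-stable subset
$P\subseteq[2g]$ such that every $j\in P$ with $\nu(j)=0$ has the following
properties:
\begin{enumerate}[(i)]
\item All $i<j$ with $\nu(i)=1$ belong to $P$.
\item $j\leq g$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $y=y_\nu$ and $w=p^\mu y$.
By \eqref{dictionary}, we can take $v$ and $J$ as in Theorem \ref{alcove}.
Choose $s_k\in\bS\setminus J$ and put $P=v([k])$.
The group $W_J$ preserves $[k]$.
Hence $y(P)=P$, and $\chi_{ab}\in v(\Phi_+\setminus\Phi_J)$ whenever $a\in P$
and $b\notin P$.

Let $j\in P$ with $\nu(j)=0$.
Suppose that some $i<j$ with $\nu(i)=1$ lies outside $P$.
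Then $\beta=\chi_{y(j)y(i)}$ belongs to $v(\Phi_+\setminus\Phi_J)$, and
$\langle\beta,\mu\rangle=-1$ because $y(i)\leq g<y(j)$.
Since $U_{\chi_{ji}}(\bZp)\subseteq I$, the group $wIw^{-1}$ contains
$wU_{\chi_{ji}}(\bZp)w^{-1}=U_\beta(p^{-1}\bZp)\not\subseteq I$.
This contradicts the choice of $v$ and $J$, so (i) holds.

If $j>g$, then (i) gives $j^*\in P$.
This is impossible, as $v^{-1}(j)+v^{-1}(j^*)=2g+1>2k$.
\end{proof}

Fix an integer $L\geq2$ and put $t=L^3$.
Call $\nu$ {\it typical} if any $L$ consecutive terms of
$\nu(1),\ldots,\nu(g)$ include both a zero and a one.
We define recursively what it means for an index $n\in[g]$ to {\it descend} for
$\nu$: every $n\leq t$ descends, and $n>t$ descends if and only if
$$\nu(n)=1,\qquad\vph(n)<n,\qquad\text{and $\vph(n)$ descends.}$$

\begin{lemm}
\label{descent}
Let $\nu$ be typical, with $\nu(1)=0$ and $EO_\nu\cap\cS_g=\emptyset$.
Then some $n\in[g]$ with $\vph(g)<n\leq\vph(g)+L$ descends.
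\end{lemm}
\begin{proof}
Take $P$ as in Proposition \ref{stable set}.
Suppose that some $j\in P$ satisfies $j>t$ and $\nu(j)=0$.
Then $L^3<j\leq g$ by (ii), so at least $L^2$ ones precede $j$.
Their positions lie in $P$ by (i), and applying $y_\nu$ gives
$[L^2]\subseteq P$.
At least $L$ positions in $[L^2]$ carry a zero, so applying $y_\nu$ again gives
$g+1,\ldots,g+L\in P$.
By (ii), $\nu$ equals $1$ at these indices.
Hence $\nu(g-L+1)=\cdots=\nu(g)=0$, although $\nu$ is typical.

Therefore every $n\in P$ with $n>t$ satisfies $\nu(n)=1$ and
$\vph(n)=y_\nu(n)\in P$.
Also, $\vph(n)<n$ for all $n\geq1$, because $\nu(1)=0$.
By induction, every element of $P\cap[g]$ descends.

Now let $j=\min P$.
Then $\nu(j)=0$, since otherwise $y_\nu(j)=\vph(j)<j$.
By (i) no one precedes $j$, so $j<L$ and $y_\nu(j)=g+j\in P$.
By (ii) we have $\nu(g+j)=1$.
Thus $n=y_\nu(g+j)=\vph(g+j)$ lies in $P\cap[g]$, and
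$\vph(g)<n\leq\vph(g)+L$.
\end{proof}

\subsection{Estimating $N_g$}

\begin{lemm}
\label{telescope}
Let $n\in[g]$, and let $Y\subseteq\{0,1\}^g$ be stable under all permutations
of the first $n$ coordinates.
Then
$$\sharp\{\nu\in Y\mid n\text{ descends for }\nu\}\leq\frac tn\,\sharp Y.$$
\end{lemm}
\begin{proof}
We use induction on $n$, the case $n\leq t$ being trivial.
Let $n>t$.
For $1\leq m<n$, put
$$Y_m=\{\nu\in Y\mid\vph(n)=m\},\qquad Y'_m=\{\nu\in Y_m\mid\nu(n)=1\}.$$
Symmetry in the first $n$ coordinates gives
$\sharp Y'_m=\frac mn\,\sharp Y_m$.
If $n$ descends for $\nu\in Y$, then for some $m$ we have $\nu\in Y'_m$ and $m$
descends for $\nu$.
Since $m<n$, the set $Y'_m$ is stable under permutations of the first $m$
coordinates, so the induction hypothesis applies to it.
The number in question is therefore at most
\[
\sum_{m=1}^{n-1}\frac tm\cdot\frac mn\,\sharp Y_m\leq\frac tn\,\sharp Y.
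\qedhere
\]
\end{proof}

\begin{theo}
\label{asymptotic}
For $g\geq2$ and $L=\lceil2\log_2g\rceil$, we have
$$0\leq1-\frac{N_g}{2^{g-1}}\leq\frac{4(L^4+1)}{g}.$$
In particular, $N_g\sim2^{g-1}$ and $N_{g+1}/N_g\to2$ as $g\to\infty$.
\end{theo}
\begin{proof}
The difference $2^{g-1}-N_g$ counts the words $\nu$ with $\nu(1)=0$ and
$EO_\nu\cap\cS_g=\emptyset$.
At most $2g\cdot2^{g-L}\leq2^{g+1}/g$ of them are not typical.
For a typical one with $\vph(g)=k$, one of the indices $k+1,\ldots,k+L$ lies in
$[g]$ and descends, by Lemma \ref{descent}.
Apply Lemma \ref{telescope} to each such index, with $Y$ the set of all words
having exactly $k$ ones.
Summing over $k$, we find that the typical words contribute at most
$$\sum_{k=0}^{g}L\cdot\frac{t}{k+1}\binom gk
=\frac{L^4}{g+1}\sum_{k=0}^g\binom{g+1}{k+1}\leq\frac{L^4\,2^{g+1}}{g}.$$
Adding the two bounds and dividing by $2^{g-1}$ gives the inequality.
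Hence $N_g/2^{g-1}\to1$, and so $N_{g+1}/N_g\to2$.
\end{proof}

\end{document}
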